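\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\lex}{lex}

\begin{document}

\begin{center}
{\LARGE\bfseries Packing and Covering Games on Two Matroids:\\[2mm]
The Least Core and the Nucleolus\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5em}

\begin{abstract}
We consider the cooperative game in which the players are the elements of two matroids on one ground set, and a coalition earns one unit for each of the disjoint common bases it can form. When the matroids coincide, this is the matroid packing game, whose nucleolus is known to be computable in polynomial time~\cite{LXCF26}. We prove the same for every pair whose common bases have the integer decomposition property, whether or not the core is empty. The result allows public elements, costs and arbitrary rewards, and it extends to packing common spanning sets and to covering by common independent sets. We then drop the hypothesis and value each coalition by its fractional packing number, rounded down. Let $\sigma$ be the fractional packing number of the ground set. For every pair of matroids with $\sigma>2$, the nucleolus can be computed in polynomial time. For each rational $\sigma\in(1,2]$, exponentially many oracle calls are needed, even on instances where the rounded values are the true packing numbers. The main tool is an exchange theorem for $k$-fold packings, $k\ge2$, which holds for all pairs of matroids.
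\end{abstract}
\begin{quote}
\small
\noindent\textbf{Keywords.}
Cooperative game; matroid intersection; integer decomposition; least core; nucleolus.
\end{quote}

\section{Introduction}

Many packing problems in combinatorial optimization ask for disjoint common bases of two matroids. Each such problem defines a cooperative game: the players are the elements, and the value of a coalition is the largest number of pairwise disjoint common bases inside it. Two equal matroids give the matroid packing game of Liu, Xiao, Chen and Fang~\cite{LXCF26}, and two equal graphic matroids give the network strength game~\cite{BB20}.

A second matroid widens the model considerably. With a graphic matroid and a partition matroid, the players own directed links, and a coalition is paid for each arborescence along which it can broadcast from a root. With two partition matroids, the players are the edges of a bipartite graph, and a coalition is paid for each perfect matching. With two transversal matroids, it is paid for each team that can staff either of two lists of tasks.

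The standard ways to divide the revenue are the core, studied for packing games in~\cite{DIN99}, the least core~\cite{MPS79} and the nucleolus~\cite{Sch69}. The nucleolus is determined by a sequence of linear programs with exponentially many constraints, and efficient algorithms have been found one class of games at a time. For one matroid, they were first obtained for spanning connectivity games~\cite{ALPS09}, and for network strength games~\cite{BB20} and arboricity games~\cite{XF23} with nonempty core. Ebert and Ellerbrock~\cite{EE26} removed the assumption on the core by a reduction to optimization under a non-zero constraint. The paper~\cite{LXCF26} gives an explicit formula for all matroid packing games, and matroid covering games are studied in~\cite{LXF26a}. For two matroids, the results we know concern particular pairs. Simple flow games are treated in~\cite{PRB06,DFS09} and, with public arcs and a possibly empty core, in~\cite{LuXF26}. The game of packing $S$-$T$ connectors is solved in~\cite{LXF26b} when its core is nonempty.

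Some hypothesis on the pair is unavoidable, because packing common bases is itself intractable~\cite{BS21}. The classical packing theorems for two matroids establish the integer decomposition property, and our first result is that this property suffices (Theorem~\ref{thm:main}). The nucleolus can then be computed in polynomial time, also in the presence of public elements, costs and arbitrary rewards, and also for the corresponding covering game. This contains the polynomial time theorem of~\cite{LXCF26} and its analogue for simple flow games with public arcs~\cite{LuXF26}. It settles the empty core case of the game in~\cite{LXF26b}. It also covers the packing of arborescences and of bipartite perfect matchings, for which we know of no earlier algorithm.

Our second result determines what remains true with no hypothesis on the matroids. We value a coalition by its fractional packing number rounded down. This value is always computable, and it is the true packing number under integer decomposition. If the fractional packing number $\sigma$ of the ground set exceeds $2$, the nucleolus is determined by the cycles of a single exchange graph and can be computed in polynomial time (Theorem~\ref{thm:cycles}). The threshold is exact. For each rational $\sigma\in(1,2]$, the nucleolus requires exponentially many oracle calls, even when the true packing numbers are easy to compute and the least core is known in advance (Theorem~\ref{thm:lower}).

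The difficulty is that a cycle in the exchange graph of two matroids need not be a feasible exchange. H\"orsch et al.~\cite{HIMOS24} show that a shortest non-zero cycle gives a lower bound on the weight of a non-zero common base. They solve the weighted problem for two partition matroids and in one further case, and infeasible cycles are the obstacle in general. Integer decomposition removes this obstacle for a single common base. When the core is empty, however, the relevant coalitions are unions of several common bases, and the hypothesis says nothing directly about exchanges between such unions. We prove that for $k$-fold packings with $k\ge2$ the obstacle never occurs: every cycle splits into feasible exchanges (Theorem~\ref{thm:ample}). The proof combines a divisibility argument with a colouring theorem for digraphs without even cycles~\cite{CMZ15}.

We use three ideas from earlier work on these games. The reduction of the nucleolus to subspace avoidance and non-zero constraints is from~\cite{KT20,EE26}. The description of the least core by a fractional packing follows~\cite{LXCF26}. The comparison of coalition excesses with integer tangent directions and cycles appears in~\cite{LXF26b} for connectors with nonempty core. Unlike the algorithms of~\cite{LXCF26,LXF26b}, ours use the ellipsoid method.

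Section~2 defines the games and the exchange graph. Section~3 proves the exchange theorem. Section~4 computes the nucleolus under integer decomposition. Section~5 treats the least core and the nucleolus of an arbitrary pair.

\section{Preliminaries and Definitions}

We write $\chi^S$ for the incidence vector of $S$, $\chi^v$ for $\chi^{\{v\}}$, and $x(S)$ for $\sum_{v\in S}x(v)$. Cycles are directed and simple. Sums may be empty and may repeat terms. Matroids are given by independence oracles.

\subsection{Cooperative game}

A \emph{revenue game} $(N,\gamma)$ is a function $\gamma:2^N\to\mathbb R$ with $\gamma(\emptyset)=0$. As in~\cite{LXCF26}, an \emph{allocation} is a vector $x\in\mathbb R^N_{\ge0}$ with $x(N)=\gamma(N)$. The \emph{excess} of a coalition $S$ is $e(S,x)=x(S)-\gamma(S)$. In a \emph{cost game} $(N,\kappa)$, allocations have total $\kappa(N)$ and the excess is $\kappa(S)-x(S)$.

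The \emph{least core} consists of the allocations maximizing $\min_{S\subseteq N}e(S,x)$, and $\varepsilon^*\le0$ denotes the maximum. The \emph{core} is the set of allocations with no negative excess, so it is nonempty exactly when $\varepsilon^*=0$. The \emph{nucleolus} is the unique allocation whose vector of excesses, sorted in nondecreasing order, is lexicographically largest.

We need Maschler's scheme~\cite{MPS79} for an arbitrary finite family $\HH$ of affine functions on a nonempty polytope $X\subseteq\mathbb R^N$. Put $X_0=X$. For $j\ge1$, let $\HH_j$ consist of the members of $\HH$ that are not constant on $X_{j-1}$. If $\HH_j\neq\emptyset$, solve
\[
(\mathrm{LP}_j):\qquad\max\{\varepsilon:\ x\in X_{j-1},\ h(x)\ge\varepsilon\ \text{ for all }h\in\HH_j\},
\]
and let $\varepsilon_j$ be its value and $X_j$ its set of optimal points $x$. By averaging, some member of $\HH_j$ equals $\varepsilon_j$ throughout $X_j$. Hence the dimension drops at each step, and there are at most $|N|$ steps. Denote the last set by $\lex(X,\HH)$. If $\HH$ consists of the excess functions and $X$ is the set of allocations or the least core, then the only point of $\lex(X,\HH)$ is the nucleolus. Adding one constant to all the functions changes nothing.

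\begin{lemma}\label{lem:compare}
Let $\HH$ and $\HH'$ be finite families of affine functions that are nonnegative on $X$. Suppose that each member of either family agrees on $X$ with a nonnegative constant plus a sum of members of the other family. Then $\lex(X,\HH)=\lex(X,\HH')$.
\end{lemma}

\begin{proof}
Let $Y\subseteq X$. If a member of one family is not constant on $Y$, then one of its summands is not constant on $Y$, and this summand is nowhere larger on $X$. So at each point of $Y$, the minimum over the functions not constant on $Y$ is the same for both families. The two schemes therefore produce the same sets $X_j$.
\end{proof}

The next lemma is the method of~\cite{KT20,EE26,LuXF26}, in the form we need. Write $h(x)=\ell_h\cdot x+h(0)$.

\begin{lemma}\label{lem:scheme}
Suppose that $X$ has a polynomial time separation oracle, and that the members of $\HH$ and the inequalities defining $X$ have polynomial encoding length. Suppose also that, for rational $x\in X$ and $a\in\mathbb Z^N$, one can in polynomial time find a member $h$ with $a\cdot\ell_h\ne0$ minimizing $h(x)$, or report that there is none. Then a point of $\lex(X,\HH)$ can be computed in polynomial time.
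\end{lemma}

\begin{proof}
The vector $(\varepsilon_1,\dots,\varepsilon_j)$ is the lexicographic maximum of $(t_1,\dots,t_j)$ over the pointed polyhedron
\[
\{(x,t):\ x\in X,\ h(x)\ge t_i\ \text{ for all }i\le j\text{ and }h\in\HH_i\}.
\]
It is attained at a vertex, so it has polynomial encoding length. Suppose that for each $i\le j$ we have an integer basis of the span of $X_{i-1}-X_{i-1}$. Then $h\in\HH_i$ if and only if $a\cdot\ell_h\ne0$ for some vector $a$ of this basis. Hence we can separate over the constraints of $(\mathrm{LP}_j)$. The ellipsoid method~\cite[Chapter~6]{GLS88} gives $\varepsilon_j$, a point of $X_j$ and the affine hull of $X_j$, and with it the next basis.
\end{proof}

\subsection{Packing and covering games}

Let $M_1,M_2$ be matroids on $E$ with rank functions $r_1,r_2$. Throughout, $\F$ is the family of their common bases, of their common spanning sets, or of their common independent sets, and $\F\ne\emptyset$. Let $P$ be the convex hull of the incidence vectors of the members of $\F$. For an integer $k\ge0$, put
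\[
P_k=kP\cap[0,1]^E,\qquad \F_k=\{K\subseteq E:\chi^K\in P_k\}.
\]
Thus $P_1=P$, $\F_1=\F$ and $\F_0=\{\emptyset\}$.

The family $\F$ has the \emph{integer decomposition property} (IDP) if, for every $k$, each integer vector in $kP$ is a sum of $k$ incidence vectors of members of $\F$. In that case $\F_k$ consists of the unions of $k$ pairwise disjoint members of $\F$.

\begin{definition}\label{def:games}
\begin{enumerate}
\item[(1)] Let $\F$ consist of common bases or of common spanning sets, with $\emptyset\notin\F$. In the \emph{packing game} $(E,\gamma)$, the value $\gamma(S)$ is the maximum number of pairwise disjoint members of $\F$ contained in $S$.
\item[(2)] Let $\F$ be as in (1). Choose a player set $N\subseteq E$, costs $c\in\mathbb Q^E$ and rational rewards $g(0),\dots,g(|E|)$. The elements of $E\setminus N$ are \emph{public}. For $S\subseteq N$, let $\phi(S)$ be the maximum of $g(k)-c(K)$, where $k\ge0$ and $K\subseteq S\cup(E\setminus N)$ is a union of $k$ pairwise disjoint members of $\F$. The \emph{weighted packing game} on $N$ has values $\phi(S)-\phi(\emptyset)$.
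\item[(3)] Let $\F$ consist of the common independent sets of two loopless matroids. In the \emph{covering game} $(E,\kappa)$, the cost $\kappa(S)$ is the minimum number of members of $\F$ needed to cover $S$.
\end{enumerate}
\end{definition}

The packing game is the case $N=E$, $c=0$, $g(k)=k$ of the weighted packing game.

\subsection{The exchange graph}

Let $f:2^V\to\mathbb Z$ be submodular with $f(\emptyset)=0$. Its base polytope is
\[
B(f)=\{z\in\mathbb R^V: z(V)=f(V),\ z(X)\le f(X)\text{ for all }X\subseteq V\}.
\]
Given $z\in B(f)$, call $X$ \emph{tight} if $z(X)=f(X)$. The tight sets are closed under union and intersection. Write $u\preceq v$ if every tight set containing $v$ contains $u$. This is a preorder, and its down-sets are exactly the tight sets. It can be computed by submodular function minimization.

To treat the three kinds of family together, let $V=E\cup\{o\}$ for a new element $o$, and identify $z\in\mathbb R^E$ with $(z,-z(E))\in\mathbb R^V$. Weights and labels on $E$ are extended by zero at $o$. Define submodular functions $f_1,f_2$ on $V$ as follows, where $X\subseteq E$:
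\[
\begin{array}{l|cc}
\F & f_i(X) & f_i(X\cup\{o\})\\\hline
\text{common bases} & r_i(X) & r_i(X)-r_i(E)\\
\text{common spanning sets} & |X| & r_i(X)-r_i(E)\\
\text{common independent sets} & r_i(X) & 0
\end{array}
\]
Edmonds' intersection theorem~\cite[Chapters~41, 46 and~47]{Schr03} gives $P=B(f_1)\cap B(f_2)$, so
\begin{equation}\label{eq:Pk}
P_k=\{z\in B(kf_1)\cap B(kf_2): z(v)\le1\text{ for all }v\in E\}.
\end{equation}
It also shows that $P_k$ has integer vertices. Separation and linear optimization over $P_k$ take polynomial time, also when some coordinates are fixed to zero.

Let $k\ge1$ and $z\in P_k$, and let $\preceq_i$ be the preorder of $z$ in $B(kf_i)$. The \emph{tangent cone} $T_k(z)$ consists of the vectors $d$ such that $z+\delta d\in P_k$ for some $\delta>0$.

\begin{definition}
The \emph{exchange graph} $D_k(z)$ has a node $v^-$ for every $v\in V$. It has a node $v^+$ for $v=o$ and for every $v\in E$ with $z(v)<1$. There is an arc $u^-\to v^+$ if $u\preceq_1v$, and an arc $v^+\to u^-$ if $u\preceq_2v$. The \emph{vector} of a cycle $C$ is
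\[
d_C=\sum_{v^+\in C}\chi^v-\sum_{u^-\in C}\chi^u.
\]
\end{definition}

\begin{lemma}\label{lem:tangent}
The integer vectors of $T_k(z)$ are exactly the sums of vectors of cycles of $D_k(z)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Pk}, $d\in T_k(z)$ if and only if $d(V)=0$, $d(X)\le0$ for each down-set $X$ of either preorder, and $d(v)\le0$ for each $v\in E$ with $z(v)=1$. The vector of a cycle satisfies these conditions.

Conversely, let $d\in T_k(z)$ be integral, with positive part $d^+$ and negative part $d^-$. Take $d^+(v)$ copies of each node $v^+$ and $d^-(u)$ copies of each node $u^-$. The two sides have the same number of copies. For $i\in\{1,2\}$, every down-set $X$ of $\preceq_i$ satisfies $d^+(X)\le d^-(X)$. By Hall's theorem, the copies have a perfect matching in which $v^+$ is matched to $u^-$ only if $u\preceq_iv$. The two matchings together form closed walks in $D_k(z)$, and splitting these into cycles proves the claim.
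\end{proof}

We also use the following two known results.

\begin{lemma}[H\"orsch et al.~\cite{HIMOS24}]\label{lem:nzcycle}
Let a digraph have integer arc labels and rational arc lengths, with no cycle of negative length. In polynomial time one can find a shortest cycle whose labels have non-zero sum, or decide that there is none.
\end{lemma}

\begin{lemma}[Chen, Ma and Zang~\cite{CMZ15}]\label{lem:colour}
If a digraph has no cycle of even length, then its vertices can be partitioned into two sets, each inducing an acyclic subdigraph.
\end{lemma}

Given $w\in\mathbb Q^E$ and $a\in\mathbb Z^E$, we give each arc entering $v^\pm$ the length $\pm w(v)$ and the label $\pm a(v)$. A cycle $C$ of the exchange graph then has length $w\cdot d_C$ and label $a\cdot d_C$.

\section{Simultaneous exchanges in $k$-fold packings}

The classical unique matching lemma allows several exchanges to be made at once if the digraph of their interactions is acyclic. We show that in a multiple of a base polytope it is enough to exclude the even cycles.

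\begin{lemma}\label{lem:exchange}
Let $f:2^V\to\mathbb Z$ be submodular with $f(\emptyset)=0$, let $k\ge2$ be an integer, and let $z\in B(kf)$ be integral, with preorder $\preceq$. Suppose that $u_i\preceq v_i$ for $i=1,\dots,m$. Let $H$ be the digraph on $\{1,\dots,m\}$ with an arc $i\to j$ whenever $i\ne j$ and $u_i\preceq v_j$. If $H$ has no cycle of even length, then
\[
z+\sum_{i=1}^m(\chi^{v_i}-\chi^{u_i})\in B(kf).
\]
\end{lemma}

\begin{proof}
The slack $\Delta(X)=kf(X)-z(X)$ is submodular, integral and nonnegative, and it vanishes exactly on the down-sets. By a \emph{class} we mean an equivalence class of $\preceq$. Each class $Q$ is the difference of two nested tight sets, so $k$ divides $z(Q)$. Therefore
\begin{equation}\label{eq:div}
k\text{ divides }\Delta(W)\text{ whenever $W$ is a union of classes.}
\end{equation}

Fix $X\subseteq V$ and let $I=\{i:v_i\in X,\ u_i\notin X\}$. It suffices to prove $\Delta(X)\ge|I|$.

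Each interval $A_i=\{v:u_i\preceq v\preceq v_i\}$ is a union of classes. The intervals are pairwise disjoint, since a common element of $A_i$ and $A_j$ would give the cycle $i\to j\to i$. Say that $X$ \emph{splits} a class if it contains some but not all of its elements. Let $I'$ consist of the $i\in I$ for which $X$ splits a class in $A_i$. By Lemma~\ref{lem:colour}, there is $J\subseteq I\setminus I'$ such that $H[J]$ is acyclic and $|J|\ge|I\setminus I'|/2$.

Partition $V$ into \emph{blocks}: the intervals $A_j$ with $j\in J$, and the remaining classes. Draw an arrow from one block to another if $u\preceq v$ for some $u$ in the first and some $v$ in the second. We claim that the arrows form no cycle.
\begin{itemize}
\item A cycle through none of the intervals would make distinct classes equivalent.
\item On a cycle through exactly one interval $A_j$, every other block would lie between $u_j$ and $v_j$, and hence inside $A_j$.
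\item On a cycle through two or more intervals, successive intervals $A_i,A_j$ would satisfy $u_i\preceq v_j$. This would give a cycle in $H[J]$.
\end{itemize}
So the blocks can be ordered $R_1,\dots,R_q$ in such a way that each $U_p=R_1\cup\dots\cup R_p$ is a down-set.

Put $U_0=\emptyset$ and $W_p=U_{p-1}\cup(X\cap R_p)$. Submodularity for the sets $X\cap U_p$ and $U_{p-1}$, together with $\Delta(U_{p-1})=0$, gives
$\Delta(X\cap U_p)\ge\Delta(X\cap U_{p-1})+\Delta(W_p)$.
Summing over $p$ yields
\[
\Delta(X)\ge\sum_{p=1}^q\Delta(W_p).
\]
If $R_p$ is a class split by $X$, then $W_p$ is not a down-set, so $\Delta(W_p)\ge1$. There are at least $|I'|$ such blocks, because the intervals are disjoint. If $R_p=A_j$ with $j\in J$, then $W_p$ contains $v_j$ but not $u_j$, so $\Delta(W_p)>0$. In this case $W_p$ is a union of classes, and~\eqref{eq:div} gives $\Delta(W_p)\ge k$. Hence $\Delta(X)\ge|I'|+k|J|\ge|I|$.
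\end{proof}

In the usual terminology for lattice polytopes, $P_k$ is \emph{very ample} if, for every $K\in\F_k$, each integer vector of $T_k(\chi^K)$ is a sum of vectors $\chi^L-\chi^K$ with $L\in\F_k$.

\begin{theorem}\label{thm:ample}
For every pair of matroids and every $k\ge2$, the polytope $P_k$ is very ample. If $\F$ has the IDP, then $P_1$ is also very ample.
\end{theorem}

\begin{proof}
Let $k\ge2$ and $z=\chi^K$ with $K\in\F_k$. By Lemma~\ref{lem:tangent}, it suffices to decompose the vector of a cycle $C$ of $D_k(z)$. By induction on the number of nodes, we may assume that the node set of $C$ cannot be partitioned into two or more cycles. We show that $z+d_C\in P_k$.

Write $C=(u_1^-,v_1^+,\dots,u_m^-,v_m^+)$, with indices modulo $m$. Thus $u_i\preceq_1v_i$ and $u_{i+1}\preceq_2v_i$. Let $H$ be the digraph of Lemma~\ref{lem:exchange} for $\preceq_1$ and the pairs $(u_i,v_i)$.

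Suppose that $H$ has an even cycle. Let $\pi$ be the permutation that moves along this cycle and fixes all other indices. Then $\pi$ is odd, and $u_i\preceq_1v_{\pi(i)}$ for all $i$. The arcs $u_i^-\to v_{\pi(i)}^+$ and $v_i^+\to u_{i+1}^-$ partition the nodes of $C$ into cycles, one for each orbit of the permutation $i\mapsto\pi(i)+1$. The sign of this permutation is opposite to that of an $m$-cycle, so it has at least two orbits. This is a contradiction.

Lemma~\ref{lem:exchange} now gives $z+d_C\in B(kf_1)$. Reversing all arcs interchanges the roles of the two preorders, so also $z+d_C\in B(kf_2)$. Finally, for $v\in E$ the node $v^+$ occurs at most once on $C$, and only if $z(v)=0$. Hence $z+d_C$ is an integer point of $P_k$.

Now let $\F$ have the IDP, let $K\in\F$, and let $d\in T_1(\chi^K)$ be integral. For a large integer $q$ we have $q\chi^K+d\in qP$. So this vector equals $\sum_{j=1}^q\chi^{L_j}$ with $L_j\in\F$, and $d=\sum_j(\chi^{L_j}-\chi^K)$.
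\end{proof}

\begin{theorem}\label{thm:nonzero}
Suppose that $k\ge2$, or that $k=1$ and $\F$ has the IDP. Given $w\in\mathbb Q^E$ and $a\in\mathbb Z^E$, one can in polynomial time find a set $K\in\F_k$ with $a(K)\ne0$ minimizing $w(K)$, or decide that there is none.
\end{theorem}

\begin{proof}
We may assume that $\F_k\ne\emptyset$ and that $w$ is integral. Find $K_0\in\F_k$ of minimum weight. If $a(K_0)\ne0$, we are done, so let $a(K_0)=0$. Put $w'=(|E|+1)w+\chi^{E\setminus K_0}-\chi^{K_0}$. Then
\[
w'(K)-w'(K_0)=(|E|+1)\bigl(w(K)-w(K_0)\bigr)+|K\mathbin{\triangle}K_0|.
\]
So every optimal solution for $w'$ is optimal for $w$, and $K_0$ is the unique minimizer of $w'$ over $\F_k$. In particular, $D_k(\chi^{K_0})$ has no cycle of negative $w'$-length. Apply Lemma~\ref{lem:nzcycle} to this graph.

If $K\in\F_k$ and $a(K)\ne0$, then $\chi^K-\chi^{K_0}$ is a sum of vectors of cycles by Lemma~\ref{lem:tangent}. One of these cycles has non-zero label. So a shortest non-zero cycle $C$ exists, and
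\begin{equation}\label{eq:lb}
w'\cdot d_C\le w'(K)-w'(K_0).
\end{equation}

Conversely, suppose that $C$ exists. By Theorem~\ref{thm:ample}, $d_C=\sum_j(\chi^{L_j}-\chi^{K_0})$ with $L_j\in\F_k\setminus\{K_0\}$. Every term has positive weight, and some $L_j$ has $a(L_j)\ne0$. Applying~\eqref{eq:lb} to this $L_j$ shows that there is no other term. Hence $\chi^{K_0}+d_C=\chi^{L_j}$, and $L_j$ is optimal by~\eqref{eq:lb}.
\end{proof}

\section{The nucleolus under integer decomposition}

\begin{theorem}\label{thm:main}
Let $\F$ have the IDP. Then the nucleolus of each game in Definition~\ref{def:games} can be computed in polynomial time, whether or not its core is empty.
\end{theorem}

\begin{proof}
Under the IDP, the value of any coalition is found by optimizing over faces of the polytopes $P_k$, or testing membership in them, for $k\le|E|$. By Lemma~\ref{lem:scheme}, it remains to minimize $e(S,x)$ over the coalitions with $a(S)\ne0$, given an allocation $x$ and an integer vector $a$.

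In the covering game, $\kappa(S)=\min\{k:S\in\F_k\}$. So the required minimum is the smallest value of $k-x(S)$ over all $1\le k\le|E|$ and all $S\in\F_k$ with $a(S)\ne0$. Theorem~\ref{thm:nonzero} finds it.

Consider the weighted packing game. Extend $x$ and $a$ by zero on the public elements, and put $w=x+c$. For each $k\in\{0,\dots,|E|\}$, list the following coalitions whenever they exist:
\begin{enumerate}
\item[(a)] the coalition $K\cap N$, where $K$ minimizes $w$ among the members of $\F_k$ with $a(K)\ne0$;
\item[(b)] for each $v\in N$ with $a(v)\ne0$, the two coalitions $K\cap N$ and $(K\cap N)\cup\{v\}$, where $K$ minimizes $w$ among the members of $\F_k$ that avoid $v$.
\end{enumerate}
By Theorem~\ref{thm:nonzero}, this takes polynomial time. Return a listed coalition of smallest excess among those with non-zero label.

To prove correctness, let $a(S)\ne0$, and let $k$ and $K^*\in\F_k$ attain $\phi(S)$. Then
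\[
e(S,x)=x(S\setminus K^*)+w(K^*)-g(k)+\phi(\emptyset).
\]
If $a(K^*)\ne0$, the coalition in (a) has excess at most $w(K^*)-g(k)+\phi(\emptyset)$. Otherwise some $v\in S\setminus K^*$ has $a(v)\ne0$. Both coalitions listed for $v$ in (b) then have excess at most $x(v)+w(K^*)-g(k)+\phi(\emptyset)$, and at least one of them has non-zero label. Since $x\ge0$, in either case the list contains a coalition with non-zero label and excess at most $e(S,x)$.
\end{proof}

The proof is unchanged if allocations are also required to be individually rational, provided that such allocations exist.

\begin{corollary}\label{cor:examples}
The nucleolus can be computed in polynomial time for the weighted packing games of
\begin{enumerate}
\item[(a)] the bases of a matroid;
\item[(b)] the common bases of two strongly base orderable matroids, including the perfect matchings of a bipartite graph;
\item[(c)] the spanning arborescences of a digraph with a given root;
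\item[(d)] the $S$-$T$ connectors of a graph.
\end{enumerate}
The same holds for the games of covering by the independent sets of a matroid, by the common independent sets of two strongly base orderable matroids, and by the branchings of a digraph.
\end{corollary}

\begin{proof}
The independent sets of a matroid, the common independent sets of two strongly base orderable matroids, and the branchings of a digraph have the IDP; see~\cite{DM76} and~\cite[Chapters~42 and~53]{Schr03}. The property passes to faces, which gives (a), (b) and (c).

Given a partition of the vertices of a graph $G$ into $S$ and $T$, the connectors are the common spanning sets of the graphic matroids of $G/S$ and $G/T$. By~\cite{KS98}, a multigraph has $k$ disjoint connectors if both contractions have $k$ disjoint spanning trees. So an integer vector $z\in kP$ dominates a sum of $k$ connectors. Since $z\le k$, each unused copy of an edge can be added to a connector that lacks this edge. This proves the IDP in (d).
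\end{proof}

\begin{remark}
Part (a) contains the matroid packing game of~\cite{LXCF26}. With $g(k)=\min\{k,1\}$ it contains the spanning connectivity game of~\cite{ALPS09}.

Part (b) contains the simple flow games with public arcs of~\cite{LuXF26}. Take a left copy $v'$ of each vertex other than the sink, and a right copy $v''$ of each vertex other than the source. Turn each arc $uv$ into the edge $u'v''$; arcs entering the source or leaving the sink become loops of both matroids. For each inner vertex $v$, add as many parallel public edges $v'v''$ as there are arcs. A perfect matching then corresponds to a path from the source to the sink together with some cycles disjoint from it.
\end{remark}

\section{The least core and the nucleolus of an arbitrary pair}

In this section $\F$ consists of the common bases or the common spanning sets of any two matroids, $\emptyset\notin\F$, and every element is a player. The \emph{fractional packing number} of a coalition is
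\[
\sigma(S)=\max\{\lambda\ge0:\lambda p\le\chi^S\text{ for some }p\in P\}.
\]
The \emph{rounded game} has values $\hat\gamma(S)=\lfloor\sigma(S)\rfloor$. Since $P_k$ has integer vertices, $\hat\gamma(S)$ is the largest $k$ such that $S$ contains a member of $\F_k$. Hence $\hat\gamma$ is computable in polynomial time. We have $\hat\gamma(S)=\gamma(S)$ whenever $\hat\gamma(S)\le1$, and for all $S$ under the IDP. All excesses below refer to $\hat\gamma$.

Put $\sigma=\sigma(E)$, $\rho=\lfloor\sigma\rfloor$ and $\mu=\rho/\sigma$. If every element is avoided by some member of $\F$, averaging these members shows that $\sigma>1$. So if $\sigma=1$, the game is a simple game with veto players, and the nucleolus divides the unit equally among them. From now on we assume $\sigma>1$.

\subsection{The least core}

Fix a rational $p\in P$ with $\sigma p\le\chi^E$. Both $\sigma$ and $p$ are found by minimizing the largest coordinate over $P$. Let
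\[
E_0=\{v\in E:\sigma p(v)<1\},\qquad D=D_1(p).
\]
The following description extends the one in~\cite[Section~5.1]{LXCF26}.

\begin{theorem}\label{thm:leastcore}
The rounded game has $\varepsilon^*=\rho(\mu-1)$. In particular, its core is nonempty if and only if $\sigma$ is an integer. For an allocation $x$, the following are equivalent:
\begin{enumerate}
\item[(a)] $x$ belongs to the least core;
\item[(b)] $x(F)\ge\mu$ for every $F\in\F$;
\item[(c)] $x$ vanishes on $E_0$, and $x\cdot d_C\ge0$ for every cycle $C$ of $D$.
\end{enumerate}
Every such allocation satisfies $x\cdot p=\mu$.
\end{theorem}

\begin{proof}
Every allocation satisfies $x\cdot p\le x(E)/\sigma=\mu$, with equality exactly when $x$ vanishes on $E_0$. By Lemma~\ref{lem:tangent}, the cycle condition in (c) says that $p$ minimizes $x$ over $P$. Hence (b) and (c) are equivalent, and they imply $x\cdot p=\mu$.

Since $\rho p\in P_\rho$, for every allocation some $K\in\F_\rho$ has $x(K)\le\rho\mu$. Thus $\varepsilon^*\le\rho(\mu-1)$. If (b) holds, then
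\[
e(S,x)\ge(\mu-1)\hat\gamma(S)\ge\rho(\mu-1)\qquad\text{for all }S.
\]
By linear programming duality, there is $y\ge0$ with $y(E)=\sigma$ and $y(F)\ge1$ for all $F\in\F$. The allocation $\mu y$ satisfies (b). This proves the formula for $\varepsilon^*$, and that (b) implies (a).

Finally, assume (a). If $\sigma=\rho$, then $x$ is in the core and (b) is immediate. Otherwise, $x(K)\ge\rho+\varepsilon^*=\rho\mu$ for all $K\in\F_\rho$. So $\rho p$ minimizes $x$ over $P_\rho$, and $x\cdot p=\mu$. All coordinates of $\rho p$ on $E$ are less than $1$. Hence $\rho p$ is a local, and therefore a global, minimizer of $x$ over $\rho P$. This gives (b).
\end{proof}

Denote the least core by $X^*$, and write $h_S(x)=e(S,x)-\varepsilon^*$.

\subsection{The nucleolus when $\sigma>2$}

Let $\HH_D$ consist of the functions $x\mapsto x(v)$ for $v\in E$ and $x\mapsto x\cdot d_C$ for the cycles $C$ of $D$.

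\begin{theorem}\label{thm:cycles}
Suppose that $\sigma>2$, or that $\F$ has the IDP. Then the nucleolus of the rounded game is the unique point of $\lex(X^*,\HH_D)$, and it can be computed in polynomial time.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:compare} to $\HH_D$ and the family of all $h_S$. Both families are nonnegative on $X^*$. All identities below are for $x\in X^*$, and the decompositions do not depend on $x$.

We first express $h_S$ through $\HH_D$. Let $j=\hat\gamma(S)$, and choose $K\in\F_j$ with $K\subseteq S$. Then
\[
h_S(x)=x(S\setminus K)+\bigl(x(K)-j\mu\bigr)+(\rho-j)(1-\mu).
\]
The last term is a nonnegative constant. Let $F_0\in\F$ have a positive coefficient in a convex decomposition of $p$. Then $x(F_0)=\mu$ by Theorem~\ref{thm:leastcore}, and $p-\chi^{F_0}\in T_1(p)$. So the integer vector
\[
\chi^K-j\chi^{F_0}=(\chi^K-jp)+j(p-\chi^{F_0})
\]
belongs to $T_1(p)$. By Lemma~\ref{lem:tangent}, $x(K)-j\mu$ is a sum of terms $x\cdot d_C$.

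For the converse, put $k=\lceil\sigma\rceil-1$, so that $1\le k<\sigma$. By Theorem~\ref{thm:ample}, $P_k$ is very ample under either hypothesis. Either $k=\rho$ or $\mu=1$, and in both cases $\varepsilon^*=k(\mu-1)$. Hence, if $S$ contains a member of $\F_k$, then
\begin{equation}\label{eq:shift}
x(S)-k\mu=h_S(x)+\bigl(\hat\gamma(S)-k\bigr),\qquad\hat\gamma(S)-k\ge0.
\end{equation}

The point $z=kp$ has $z(v)<1$ for all $v\in E$, so $T_k(z)=T_1(p)$. Write $z$ as a convex combination, with positive coefficients, of the incidence vectors of $K_1,\dots,K_l\in\F_k$. Each $K_i$ has $x(K_i)\ge k\mu=x\cdot z$, so $x(K_i)=k\mu$.

Let $v\in E$. Since $z(v)<1$, some $K_i$ avoids $v$. Then $x(v)=x(K_i\cup\{v\})-k\mu$, which has the required form by~\eqref{eq:shift}.

Let $C$ be a cycle of $D$. Choose a positive integer $q$ such that $qz$ is integral and $z+d_C/q\in P_k$. Then $q(z-\chi^{K_1})+d_C$ is an integer vector of $T_k(\chi^{K_1})$. It therefore equals $\sum_j(\chi^{L_j}-\chi^{K_1})$ with $L_j\in\F_k$. Taking the inner product with $x$ gives
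\[
x\cdot d_C=\sum_j\bigl(x(L_j)-k\mu\bigr),
\]
and~\eqref{eq:shift} applies to each term. This proves the first assertion.

By Theorem~\ref{thm:leastcore}(b), we can separate over $X^*$ in polynomial time. For $x\in X^*$ the graph $D$ has no negative cycle. So Lemma~\ref{lem:nzcycle}, together with a scan of the coordinates, supplies the minimization routine required in Lemma~\ref{lem:scheme}.
\end{proof}

In particular, if $\sigma>2$ and $\gamma=\hat\gamma$, the nucleolus of the packing game itself can be computed in polynomial time without assuming the IDP.

\begin{remark}
For the bases of one matroid, the two preorders coincide. Every cycle vector is then a sum of vectors $\chi^v-\chi^u$ of cycles with two nodes. By Lemma~\ref{lem:compare}, only the functions $x(v)$ and $x(v)-x(u)$ with $u\preceq v$ matter. These are the local constraints from which~\cite{LXCF26} obtains its formula.
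\end{remark}

\subsection{The nucleolus when $1<\sigma\le2$}

We now show that neither hypothesis of Theorem~\ref{thm:cycles} can simply be dropped. The construction hides a base among many circuit-hyperplanes, a device used for other problems in~\cite{BS21,HIMOS24}.

\begin{theorem}\label{thm:lower}
Fix a rational number $\sigma\in(1,2]$. There are pairs of matroids, on arbitrarily large ground sets $E$, with the following properties. Their common bases have fractional packing number $\sigma$, they satisfy $\gamma=\hat\gamma$, and their least core depends only on $|E|$. Every algorithm computing the nucleolus of these games, even a randomized one with success probability $2/3$, needs $2^{\Omega(|E|)}$ independence queries.
\end{theorem}

\begin{proof}
Write $\sigma=s/t$ in lowest terms, so that $t<s\le2t$. Let $n$ be a multiple of $s$ with $m=nt/s\ge2$, and note that $m<n$. Let $\Y$ be any family of $(m-1)$-subsets of $\{1,\dots,n\}$.

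\smallskip\noindent\emph{The matroids.}
Take elements $a_1,b_1,\dots,a_n,b_n$, and put $A=\{a_1,\dots,a_n\}$ and
\[
B_I=\{a_i:i\in I\}\cup\{b_i:i\notin I\}.
\]
Call $B_I$ \emph{forbidden} if $|I|=m-1$ and $I\notin\Y$. Two forbidden sets share at most $n-2$ elements. The sets with at most $n$ elements, at most $m$ of them in $A$, are the independent sets of a laminar matroid. Remove the forbidden sets from this family.

The result is again a matroid, which we call $M_\Y$. Indeed, let $J,J'$ be remaining sets with $|J|<|J'|$, and let $v\in J'\setminus J$ augment $J$ in the laminar matroid. If $J\cup\{v\}$ is forbidden, then $J'\setminus J$ has another element $v'$. The set $J\cup\{v'\}$ has at most $m$ elements in $A$. It is not forbidden, because it shares $n-1$ elements with $J\cup\{v\}$.

Now replace each $b_i$ by a set $G_i$ of $s-1$ elements, and let $E=A\cup G_1\cup\dots\cup G_n$. For $Z\subseteq E$, put
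\[
\pi(Z)=(Z\cap A)\cup\{b_i:|Z\cap G_i|=t\}.
\]
Declare $Z$ independent in $M_1$ if $|Z\cap G_i|\le t$ for all $i$ and $\pi(Z)$ is independent in $M_\Y$. Such a set satisfies
\begin{equation}\label{eq:size}
|Z|=|\pi(Z)|+\sum_i\min\{|Z\cap G_i|,\,t-1\}.
\end{equation}

To check the augmentation axiom, let $Z,Z'$ be independent with $|Z|<|Z'|$. If $|Z\cap G_i|<\min\{|Z'\cap G_i|,t-1\}$ for some $i$, an element of $(Z'\setminus Z)\cap G_i$ can be added to $Z$ without changing $\pi(Z)$. Otherwise~\eqref{eq:size} gives $|\pi(Z)|<|\pi(Z')|$, so some element of $\pi(Z')$ augments $\pi(Z)$. If it lies in $A$, add it to $Z$. If it is $b_i$, then $|Z\cap G_i|=t-1$, and we add an element of $(Z'\setminus Z)\cap G_i$. So $M_1$ is a matroid, and its rank is $nt$.

Let $M_2$ be the partition matroid allowing $t$ elements from each set $G_i\cup\{a_i\}$. For a base $Z$ of $M_2$, put $I(Z)=\{i:a_i\in Z\}$, and call $\ell(Z)=m-|I(Z)|$ its \emph{level}. Then $\pi(Z)=B_{I(Z)}$. So $Z$ is a common base exactly when $\ell(Z)=0$, or $\ell(Z)\ge2$, or $I(Z)\in\Y$. The smallest positive level of a common base is
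\[
j=\begin{cases}1,&\Y\ne\emptyset,\\2,&\Y=\emptyset.\end{cases}
\]

\smallskip\noindent\emph{The least core.}
By symmetry, the average of the bases of level $0$ is the constant vector $t/s$. As $|E|=ns$ and the rank is $nt$, the fractional packing number is $\sigma$. A proper coalition has fewer than $2nt$ elements, so its rounded value is at most $1$. If $\sigma=2$, the complement of a base of level $0$ is another such base. Hence $\gamma=\hat\gamma$. Also $\varepsilon^*=\mu-1$, since $\rho=1$ or $\mu=1$.

Under any allocation, the bases of level $0$ have average weight $\mu$. By Theorem~\ref{thm:leastcore}(b), each of them has weight exactly $\mu$ when $x\in X^*$. Comparing two such bases that differ by a swap inside $G_i$ shows that $x$ is constant on $G_i$. Comparing two whose sets $I(Z)$ differ by a swap then shows that, for a single number $\alpha$,
\[
x(a_i)=\beta_i,\qquad x(v)=\beta_i+\alpha\quad(v\in G_i).
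\]
For every allocation of this form, $x(Z)=\mu+\ell(Z)\alpha$ for all bases $Z$ of $M_2$. So $X^*$ is the simplex
\begin{equation}\label{eq:simplex}
\alpha\ge0,\qquad\beta_1,\dots,\beta_n\ge0,\qquad s\sum_i\beta_i+n(s-1)\alpha=\rho,
\end{equation}
which does not depend on $\Y$.

\smallskip\noindent\emph{The nucleolus.}
Let $x\in X^*$ and let $S$ be a proper coalition. If $S$ contains a common base $Z$, then $h_S(x)=\ell(Z)\alpha+x(S\setminus Z)$. Otherwise $h_S(x)=x(S)+1-\mu$. So every $h_S$ that is not constant on $X^*$ is at least
\[
\min\{\beta_1,\dots,\beta_n,j\alpha\}.
\]
Each of these $n+1$ functions is itself a nonconstant $h_S$. For $j\alpha$, take a common base of level $j$. For $\beta_i$, take $Z\cup\{a_i\}$, where $Z$ has level $0$ and avoids $a_i$.

The first program of Maschler's scheme on $X^*$ therefore maximizes this minimum over~\eqref{eq:simplex}. Its unique solution has $\beta_i=j\alpha$ for all $i$. Thus the nucleolus pays each $a_i$ the amount
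\[
\frac{j\rho}{n(js+s-1)},
\]
and this takes different values for $j=1$ and $j=2$.

The answer to an independence query depends on the membership in $\Y$ of at most one set. Suppose that an algorithm makes at most $Q$ queries, and run it with $\Y=\emptyset$. Some $(m-1)$-set $I$ is tested with probability at most $Q/\binom{n}{m-1}$. Unless it tests $I$, the algorithm behaves in the same way for $\Y=\{I\}$, where the nucleolus is different. Hence $Q\ge\frac13\binom n{m-1}=2^{\Omega(|E|)}$.
\end{proof}

\begin{remark}
In these instances, the vector $w=a=\chi^E-s\chi^A$ gives each common base $Z$ the weight and label $s\,\ell(Z)$. So finding a minimum weight non-zero common base with integer labels also needs exponentially many queries. The complexity of this problem was left open in~\cite{HIMOS24}. In particular, Theorem~\ref{thm:nonzero} fails for $k=1$ and general pairs.
\end{remark}

\section{Conclusion}

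For packing and covering games on two matroids, integer decomposition is enough to compute the nucleolus in polynomial time. Without it, the rounded packing game of common bases with a fixed rational $\sigma\ge1$ has a polynomial time algorithm exactly when $\sigma\notin(1,2]$. One cannot expect to give the players arbitrary capacities, since the nucleolus of capacitated flow games is NP-hard to compute~\cite{DFS09}.

Two questions remain open. The first is whether the ellipsoid method can be replaced by a combinatorial algorithm, as it can for one matroid. The second is whether Theorem~\ref{thm:main} extends to every set system that has the integer decomposition property and a linear optimization oracle.

\end{document}
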